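\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pin}{\partial_{\infty}}

\begin{document}

\title[Asymptotic Plateau problem and the Cheeger constant]{On the sharp range of the mean curvature in the asymptotic Plateau problem for CMC hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M^n$, $n\geq3$, be a Hadamard manifold with $K_M\leq-\alpha<0$ carrying a helicoidal one parameter group of isometries $\{\varphi_t\}$, and let $\Gamma\subset\pin M$ be a $\{\varphi_t\}$-shaped hypersurface. Suppose that the volume $V(R)$ of the geodesic balls about a point satisfies $\int^\infty e^{-\sqrt\alpha R}\log V(R)\,dR<\infty$. We prove that $\Gamma$ is spanned by exactly one smooth hypersurface of constant mean curvature $H$ when $(n-1)|H|$ is smaller than the Cheeger constant of $M$, and by none when it is larger. No convexity at infinity is assumed. In homogeneous spaces of negative curvature, in particular in rank 1 symmetric spaces of noncompact type, we also exclude the borderline value.

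This improves a theorem of J.-B. Casteras and J. B. Ripoll, who obtained existence for $|H|<\sqrt\alpha$ under the strict convexity condition. We show by examples that the volume condition is optimal, even among manifolds that satisfy the strict convexity condition.
\end{abstract}

\maketitle

\section{Introduction}

Let $M^n$, $n\geq3$, be a Hadamard manifold and let $\overline M=M\cup\pin M$ be its compactification in the cone topology \cite{EO}. For $S\subset M$ we write $\overline S$ for the closure in $\overline M$ and $\pin S=\overline S\cap\pin M$. Given a compact topological hypersurface $\Gamma\subset\pin M$ and $H\in\R$, the asymptotic Plateau problem asks for a complete hypersurface $S$ of constant mean curvature (CMC) $H$, called an $H$-hypersurface, with $\pin S=\Gamma$.

In the hyperbolic space $\mathbb H^n$, possibly singular solutions were found by M. T. Anderson \cite{A} for $H=0$, and by Y. Tonegawa \cite{T} and H. Alencar and H. Rosenberg \cite{AR} for $|H|<1$. V. Bangert and U. Lang \cite{BL,La} treated the minimal case in pinched and in Gromov hyperbolic manifolds. B. Guan and J. Spruck \cite{GS} obtained smooth solutions in $\mathbb H^n$ for starshaped $\Gamma$ and $|H|<1$, in the form of radial graphs (see also \cite{DLR}).

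J.-B. Casteras and J. B. Ripoll \cite{CR} carried the last result over to Hadamard manifolds with $K_M\leq-\alpha<0$ that have a helicoidal group of isometries and are strictly convex at infinity. They require $|H|<\sqrt\alpha$. The same bound and the same convexity condition appear in the later work of Casteras, I. Holopainen and Ripoll \cite{CHR2}, which needs no symmetry but allows singularities. Killing graphs of prescribed mean curvature in warped products are studied in \cite{CHHL}, under pointwise bounds for $H$ given by comparison with a model.

The bound $\sqrt\alpha$ is the right one in constant curvature, but it only takes into account the least curved planes of $M$. In the present paper we show that the true threshold is given by the \emph{Cheeger constant}
\[
h(M)=\inf\frac{\operatorname{Area}(\partial\Omega)}{\Vol(\Omega)},
\]
where $\Omega$ runs over the bounded smooth domains of $M$. We need some terminology.

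Following \cite{CR}, a one parameter group of isometries $\{\varphi_t\}$ is \emph{helicoidal} if it translates a unit speed geodesic $\gamma$, that is, $\varphi_t(\gamma(s))=\gamma(s+t)$. A compact embedded topological hypersurface $\Gamma\subset\pin M$ is \emph{$\{\varphi_t\}$-shaped} if each orbit in $\pin M\setminus\{\gamma(\pm\infty)\}$ meets it exactly once. We say that a smooth hypersurface $S$ \emph{spans} $\Gamma$ if it is connected and properly embedded (hence complete), $\pin S=\Gamma$, and $\overline S$ separates $\gamma(-\infty)$ from $\gamma(+\infty)$ in $\overline M$. Its mean curvature is defined by $(n-1)H=\dv_S\nu$, where the unit normal $\nu$ points to the side of $\gamma(+\infty)$.

The \emph{strict convexity condition} (SC condition) of \cite{RT} is understood as follows: each point of $\pin M$ has arbitrarily small open neighborhoods $\Omega\subset\overline M$ such that $M\setminus\Omega$ is convex with $C^2$ boundary. We denote by $V(R)$ the volume of the ball $B_R(o)$ about a fixed point $o$, and we set
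\[
\mu(M)=\inf_{x\neq y}\Delta d_y(x),\qquad d_y=d(y,\cdot).
\]
If $K_M\leq-\alpha$, Laplacian comparison and the divergence theorem give
\[
(n-1)\sqrt\alpha\leq\mu(M)\leq h(M).
\]
Our main result is the following.

\begin{theorem}\label{main}
Let $M^n$ be a Hadamard manifold with $K_M\leq-\alpha<0$, let $\{\varphi_t\}$ be a helicoidal group of isometries, let $\Gamma\subset\pin M$ be $\{\varphi_t\}$-shaped, and let $H\in\R$.
\begin{enumerate}
\item[(a)] At most one $H$-hypersurface spans $\Gamma$. If there is one, then every orbit in $M$ meets it exactly once and transversally, and $(n-1)|H|\leq h(M)$.
\item[(b)] If $(n-1)|H|<h(M)$ and
\begin{equation}\label{G}
\int_1^\infty e^{-\sqrt\alpha R}\log V(R)\,dR<\infty,
\end{equation}
then $\Gamma$ is spanned by an $H$-hypersurface.
\item[(c)] The same conclusion holds if $(n-1)|H|<\mu(M)$ and $M$ satisfies the SC condition.
\end{enumerate}
\end{theorem}

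Part (c) contains Theorem 1 of \cite{CR}. The inequality in (a) comes from a flux argument that is well known for graphs (see \cite{Sa}, and \cite{ILPS,DLM} for Killing graphs). The main point is (b), by which this is the only obstruction, apart from the borderline case. By Bishop's comparison theorem, \eqref{G} holds if $\Ric\geq-Ce^{2\sqrt\alpha\rho}\rho^{-2-\varepsilon}$ for some $\varepsilon>0$ and all large $\rho=d_o$. The SC condition was verified in \cite{CHR1} under a lower bound of this order for the sectional curvature.

The borderline case $(n-1)|H|=h(M)$ is not decided by the hypotheses of Theorem \ref{main}: it has no solution in $\mathbb H^n$, but it has one in the example of Remark \ref{end}. We can settle it in all homogeneous spaces. By a theorem of E. Heintze \cite{He}, a homogeneous Hadamard manifold of negative curvature is a Lie group $N\rtimes\R$ with a left invariant metric. Here $N$ is nilpotent and simply connected and, for a suitable unit vector $A$ orthogonal to its Lie algebra $\mathfrak n$, the eigenvalues of $D=\operatorname{ad}A|_{\mathfrak n}$ have positive real part.

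\begin{corollary}\label{hom}
Let $M^n$ be a homogeneous Hadamard manifold of negative curvature, $\{\varphi_t\}$ a helicoidal group and $\Gamma$ a $\{\varphi_t\}$-shaped hypersurface. Then $\Gamma$ is spanned by an $H$-hypersurface, necessarily unique, if and only if $(n-1)|H|<\tr D$.

In particular, let $M$ be a rank 1 symmetric space of noncompact type with $\max K_M=-1$, and let $d\in\{1,2,4,8\}$ be the dimension of the underlying division algebra. Then the necessary and sufficient condition is
\[
|H|<1+\frac{d-1}{n-1}.
\]
\end{corollary}

For these symmetric spaces \cite{CR} gives the range $|H|<1$. One may ask whether \eqref{G} can be weakened in Theorem \ref{main}(b), or replaced by the SC condition. Neither is possible. In fact, under the hypotheses of \cite{CR} alone, solvability may stop just above $\sqrt\alpha$ however large $h(M)$ is.

\begin{theorem}\label{ex}
Let $n\geq3$, $H_0>1$ and $h_0>0$. Let $\omega:[0,\infty)\to[0,\infty)$ be nondecreasing, with $\omega(R)/R\to\infty$ and $\int_0^\infty e^{-R}\omega(R)\,dR=\infty$. There is a Hadamard manifold $M^n$ with $K_M\leq-1$ and with a helicoidal group $\{\varphi_t\}$ such that:
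\begin{enumerate}
\item[(i)] $M$ satisfies the SC condition, $h(M)\geq h_0$, and $\log V(R)\leq\omega(R)$ for large $R$;
\item[(ii)] some $\{\varphi_t\}$-shaped $\Gamma$ is spanned by no $H$-hypersurface with $|H|\geq H_0$.
\end{enumerate}
\end{theorem}

Finally, our method needs no symmetry if singularities are allowed when $n\geq8$. The next statement should be compared with Theorem 1.1 of \cite{CHR2}.

\begin{theorem}\label{gmt}
Let $M^n$ be a Hadamard manifold with $K_M\leq-\alpha<0$ satisfying \eqref{G}. Let $\Gamma\neq\varnothing$ be such that $\pin M\setminus\Gamma$ is the disjoint union of two open sets $D^\pm$, each with boundary $\Gamma$. If $(n-1)|H|<h(M)$, there is a set $E\subset M$ that minimizes $\Per-(n-1)H\Vol$ under compactly supported changes, fills a neighborhood of $D^-$ and misses a neighborhood of $D^+$. Its boundary $S$ satisfies $\pin S=\Gamma$, and is a smooth $H$-hypersurface outside a closed set of dimension at most $n-8$. If $M$ covers a compact manifold and $(n-1)|H|>h(M)$, there is no such set.
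\end{theorem}

The main tool is Lemma \ref{trap} below, which replaces convex barriers by a volume estimate. It is a relative of the trapping theorem of \cite{BL} for quasiminimizing submanifolds, which assumes a lower curvature bound.

\section{Proofs of the results}

We rescale so that $\alpha=1$, and write $h=h(M)$. The letter $C$ denotes constants that may change from line to line.

Let $Y$ be the Killing field of $\{\varphi_t\}$, and put $o=\gamma(0)$ and $P=\exp_o(\gamma'(0)^\perp)$. The normal exponential map of $\gamma$ is an equivariant diffeomorphism. Hence $(s,p)\mapsto\varphi_s(p)$ identifies $\R\times P$ with $M$, and $Y=\partial_s$. The point of $\gamma$ nearest to $(s,p)$ is $\gamma(s)$, so $s$ is $1$-Lipschitz. The distance $r$ to $\gamma$ is invariant, and Hessian comparison gives
\begin{equation}\label{hess}
\nabla^2r\geq\tanh r\,(g-dr^2).
\end{equation}
We set $P_k=P\cap\{r\leq k\}$ and regard functions on $P$ as invariant functions on $M$.

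The identification extends to a continuous map $\R\times\overline P\to\overline M\setminus\{\gamma(\pm\infty)\}$, which is injective because distinct rays normal to $\gamma$ diverge. By comparison with $\mathbb H^2$, the angle at $o$ between $(s,p)$ and $\gamma(\pm\infty)$ tends to $0$ as $s\to\pm\infty$, uniformly in $p$. By compactness the map is therefore a homeomorphism, and the sets $\{\pm s>c\}\cup\{\gamma(\pm\infty)\}$ form a neighborhood basis at $\gamma(\pm\infty)$.

If $\Gamma$ is $\{\varphi_t\}$-shaped, then $\Gamma\setminus\{\gamma(\pm\infty)\}$ projects homeomorphically onto the sphere $\pin P$, by invariance of domain. Since $\Gamma$ has no isolated points, it is the graph $\{s=\phi\}$ of a function $\phi\in C^0(\pin P)$.

The Killing graph of a function $u$ on a domain of $P$ is the set $\{s=u\}$. We put
\[
\nu=\frac{\nabla(s-u)}{|\nabla(s-u)|},\qquad Q[u]=\dv\nu .
\]
Then $Q[u]$ is an invariant function, equal to $n-1$ times the mean curvature of the graph. Up to sign, $Q$ is a quasilinear elliptic operator on $P$ whose coefficients involve $\nabla u$ but not $u$. A gradient bound for $u$ amounts to a positive lower bound for
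\[
w=\langle Y,\nu\rangle=|\nabla(s-u)|^{-1}.
\]
On any hypersurface $S$ for which $\dv_S\nu$ is the restriction of an invariant function $\lambda$, the function $w=\langle Y,\nu\rangle$ satisfies the Jacobi equation
\begin{equation}\label{jac}
\Delta_Sw+\big(|\mathrm{II}|^2+\Ric(\nu,\nu)+\nu(\lambda)\big)w=0 .
\end{equation}

We begin with the gradient estimates. For constant $\lambda$ the interior one is due to \cite{DLR} and \cite[Theorem 4]{CR}. We include a short proof by the method of N. Korevaar \cite{K}.

\begin{lemma}\label{grad}
Let $u\in C^3(P_k)$ satisfy $Q[u]=\lambda$ and $|u|\leq c_0$, where $c_0>0$. Then $\sup_{P_{k/2}}|\nabla u|$ is bounded in terms of $M$, $k$, $c_0$ and $\|\lambda\|_{C^1}$. Moreover, $\sup_{P_k}|\nabla u|$ is bounded in terms of these data and $\sup_{\partial P_k}|\nabla u|$.
\end{lemma}

\begin{proof}
Let $S$ be the graph. For the first claim take
\[
\Phi=1-\frac{r^2}{k^2}+\frac{s-c_0}{4c_0},
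\]
which is nonpositive on $\partial S$ and at least $1/4$ on the part of $S$ over $P_{k/2}$. For the second take $\Phi=s+c_0+1$, which is at least $1$ on $S$. In both cases $Y\Phi$ is a positive constant $\delta$, and $|\Phi|+|\nabla\Phi|+|\Delta_S\Phi|\leq C$ on $S$. By \eqref{jac}, $\Delta_Sw\leq Cw$.

Let $\zeta=e^{K\Phi}-1$. At a positive interior maximum of $\zeta/w$ on $S$ we have $\Delta_S\zeta\leq(\zeta/w)\Delta_Sw\leq C\zeta$, hence $K^2|\nabla^S\Phi|^2\leq C(K+1)$. On the other hand,
\[
\delta=\langle Y,\nabla^S\Phi\rangle+w\,\nu(\Phi)\leq C|\nabla^S\Phi|+Cw .
\]
For a fixed large $K$ it follows that $w\geq\delta/(2C)$ at this point. This bounds $\max_S\zeta/w$ in both cases, and the claims follow.
\end{proof}

The next two lemmas make no use of the group. Let $T\subset M$ be open and let $0\leq\lambda_0<h$. We call a set $E$ of locally finite perimeter \emph{$\lambda_0$-admissible in $T$} if $E\cap T$ is bounded and
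\begin{equation}\label{adm}
\int\psi\,d|D\chi_E|\leq\int_E\big(\lambda_0\psi+|\nabla\psi|\big)
\end{equation}
for every Lipschitz function $\psi\geq0$ that vanishes outside $T$. We write $\spt E$ for the support of the measure $\chi_E\,d\mathrm{Vol}$.

\begin{lemma}\label{sob}
There is $C_0=C_0(n,h,\lambda_0)$ such that, for $E$ and $\psi$ as above,
\begin{equation}\label{ps}
\|\psi\|_{L^1(E)}+\|\psi\|_{L^{n/(n-1)}(E)}\leq C_0\int_E|\nabla\psi| .
\end{equation}
If moreover $x\in\spt E$ and $B_L(x)\subset T$, then
\begin{equation}\label{dens}
\Vol(E\cap B_L(x))\geq\Big(\frac{L}{nC_0}\Big)^n .
\end{equation}
\end{lemma}

\begin{proof}
The function $f=\psi\chi_E$ has compact support and finite total variation $\|Df\|$. The coarea formula gives $h\|f\|_1\leq\|Df\|$, and the Euclidean type isoperimetric inequality of Hadamard manifolds \cite{Cr} gives $\|f\|_{n/(n-1)}\leq C(n)\|Df\|$. By \eqref{adm},
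\[
\|Df\|\leq\lambda_0\|f\|_1+2\int_E|\nabla\psi|\leq\frac{\lambda_0}{h}\|Df\|+2\int_E|\nabla\psi| ,
\]
and \eqref{ps} follows. Let $v(t)=\Vol(E\cap B_t(x))>0$. Approximating $\chi_{B_t(x)}$ by radial functions in \eqref{ps}, we get $v^{(n-1)/n}\leq C_0v'$ for almost every $t<L$. Integration gives \eqref{dens}.
\end{proof}

\begin{lemma}\label{trap}
Assume \eqref{G}. Let $0\leq\lambda_0<h$, and let $T\subset\overline M$ be an open neighborhood of $\xi\in\pin M$. Then $\xi$ has a neighborhood $T_\xi$ that is disjoint from $\spt E$ for every set $E$ which is $\lambda_0$-admissible in $T\cap M$.
\end{lemma}

\begin{proof}
Let $\rho=d_o$ and let $\vartheta(x)$ be the angle at $o$ between $x$ and $\xi$. By Rauch's theorem, $|\nabla\vartheta|\leq1/\sinh\rho$. We may assume that $T=\{\vartheta<2\delta,\ \rho>R_0\}$ with $R_0\geq1$. The nondecreasing function
\[
m(t)=\Vol(E\cap\{\vartheta<t\}),\qquad\delta\leq t\leq2\delta,
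\]
is finite because $E\cap T$ is bounded. We claim that $m(\delta)$ has a bound independent of $E$.

Let $j\geq R_0$ be an integer and $\delta\leq t<t'\leq2\delta$. We use \eqref{ps} with $\psi=\psi_1(\rho)\psi_2(\vartheta)$. Here $\psi_1$ rises linearly from $0$ to $1$ on $[j,j+1]$, $\psi_2$ falls linearly from $1$ to $0$ on $[t,t']$, and both are locally constant elsewhere. Letting $t'\to t$ we obtain, for almost every $t$,
\[
m(t)\leq(1+C_0)V(j+1)+\frac{C_0\,m'(t)}{\sinh j}.
\]
Put $m_j=2(1+C_0)V(j+1)$. Where $m\geq m_j$ we thus have $(\log m)'\geq\sinh j/(2C_0)$ almost everywhere. So the interval $I_j=\{t:m_j\leq m(t)\leq m_{j+1}\}$ has length at most
\[
l_j=\frac{2C_0}{\sinh j}\log\frac{V(j+2)}{V(j+1)} .
\]
By \eqref{G} there is $J\geq R_0$ with $\sum_{j\geq J}l_j<\delta$. If $m(\delta)\geq m_J$, the intervals $I_j$, $j\geq J$, would cover $[\delta,2\delta]$, which is impossible. Hence $m(\delta)<m_J$, as claimed.

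Let $L=nC_0m_J^{1/n}$. If $R_1$ is large, each point $x\in M$ of $T_\xi=\{\vartheta<\delta/2,\ \rho>R_1\}$ satisfies $B_L(x)\subset T\cap\{\vartheta<\delta\}$. By \eqref{dens}, such a point is not in $\spt E$.
\end{proof}

We return to Killing graphs. Let $u$ be smooth on $P_k$, with $|Q[u]|\leq\lambda_0<h$. Suppose that $u=F$ on $\partial P_k$, where $F$ is a bounded continuous function on $P$. Set
\[
E^\pm=\{r<k,\ \pm(s-u)>0\},\qquad T^\pm=\{\pm(s-F)>0\}.
\]
Then
\begin{equation}\label{sub}
E^\mp\text{ is $\lambda_0$-admissible in }T^\pm .
\end{equation}
Indeed, $E^\mp\cap T^\pm$ is bounded, and $T^\pm$ does not meet the part of $\partial E^\mp$ lying in $\{r=k\}$. So \eqref{adm} follows from the divergence theorem for $\pm\psi\nu$ on $E^\mp$.

The mean curvature of the cylinders $\{r=k\}$ may be smaller than $|H|$ at some points, so the CMC Dirichlet problem on $P_k$ need not be solvable. We avoid this by cutting off the mean curvature near the boundary. The use of an isoperimetric condition to control the height is classical (see \cite{Gi}).

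\begin{lemma}\label{dir}
Let $F\in C^\infty(P)$ be bounded. Let $\lambda\in C^\infty(P_k)$ vanish on $\{r\geq k/2\}$ and satisfy $\sup|\lambda|<h$. Then there is $u\in C^\infty(P_k)$ with $Q[u]=\lambda$ in $P_k$ and $u=F$ on $\partial P_k$.
\end{lemma}

\begin{proof}
We first bound a solution $u$ in $C^1$. Suppose that $u(p)=\sup F+L$ with $L>0$, and let $x=(u(p),p)$. Since $s$ is $1$-Lipschitz, $B_L(x)\subset T^+$. By \eqref{sub} and \eqref{dens},
\[
\Big(\frac L{nC_0}\Big)^n\leq\Vol\{r\leq k,\ |s-u(p)|\leq L\}=2L\Vol\{r\leq k,\ 0\leq s\leq1\}.
\]
This bounds $u$ from above, and the bound from below is symmetric.

On $\{k/2\leq r\leq k\}$ the graph is minimal, $\nabla^2r^2$ is uniformly positive by \eqref{hess}, and $\nabla^2(s-F)$ is bounded. Hence, for small $\varepsilon>0$, the functions $r^2\pm\varepsilon(s-F)$ are subharmonic on this part of the graph. By the height bound we may also assume that they are at most $k^2$ on its boundary. Thus $|u-F|\leq(k^2-r^2)/\varepsilon$ there, which bounds $|\nabla u|$ on $\partial P_k$. Lemma \ref{grad} gives a $C^1$ bound, and a $C^{2,\beta}$ bound follows from \cite[Chapters 6 and 13]{GT}. These bounds are uniform when $k$ stays in a compact subset of $(0,\infty)$, and when $(\lambda,F)$ is replaced by $(t\lambda,tF)$ with $0\leq t\leq1$.

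The linearization of $Q$ has no term of order zero, so it is invertible under Dirichlet conditions and the continuity method applies. To start it, use normal coordinates on $P$ and dilate $\R\times P_{k'}$ by the factor $1/k'$. As $k'\to0$ the rescaled metrics converge smoothly to the Euclidean one, for which $u=0$ is minimal. By the implicit function theorem, the problem with $\lambda=F=0$ is solvable on $P_{k'}$ for small $k'$. We now increase $k'$ to $k$, and then $t$ from $0$ to $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a) We use the usual sliding argument. Let $S_1$ and $S_2$ be $H$-hypersurfaces spanning $\Gamma$, possibly equal, and let $E_i$ be the component of $M\setminus S_i$ on the side of $\gamma(-\infty)$. Since $\gamma(\pm\infty)\notin\overline{S_i}$, there is $c$ with $\{s<-c\}\subset E_i\subset\{s<c\}$. So every orbit meets $S_i$, and
\[
t_0=\sup\{t:S_1\cap\varphi_t(S_2)\neq\varnothing\}
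\]
is finite. Moreover $E_1\subset\varphi_{t_0}(E_2)$. Otherwise there would be a point $x$ and numbers $a>0$, $b\geq0$ with $\varphi_a(x)\in S_1$ and $\varphi_{-b}(x)\in\varphi_{t_0}(S_2)$, and then $S_1$ would meet $\varphi_{t_0+a+b}(S_2)$.

Suppose that $t_0>0$. The compact sets $\overline{S_1}$ and $\varphi_{t_0}(\overline{S_2})$ intersect, and they do so in $M$ because $\Gamma\cap\varphi_{t_0}(\Gamma)=\varnothing$. At the common points the normals agree. The tangency principle and connectedness give $S_1=\varphi_{t_0}(S_2)$, hence $\Gamma=\varphi_{t_0}(\Gamma)$, a contradiction. Thus $t_0\leq0$. Exchanging the indices, we see that $S_1=S_2$ and that each orbit meets this hypersurface once.

It follows that $w=\langle Y,\nu\rangle\geq0$. Since $S_1$ is not invariant, \eqref{jac} and the strong maximum principle give $w>0$. So $S_1$ is the graph of a bounded function $u\in C^\infty(P)$, which extends continuously to $\overline P$ with boundary values $\phi$. The unit field $\nu$ is now defined on all of $M$, and $\dv\nu=(n-1)H$. Integrating over bounded domains, we find $(n-1)|H|\leq h$.

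(b) Extend $\phi$ to $F\in C^\infty(P)\cap C^0(\overline P)$. Fix a smooth $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1/4]$ and to $0$ on $[1/2,\infty)$. Lemma \ref{dir} provides functions $u_k$ with
\[
Q[u_k]=(n-1)H\chi(r/k)\ \text{ in }P_k,\qquad u_k=F\ \text{ on }\partial P_k .
\]
Let $E_k^\pm$ be the corresponding sets and $\lambda_0=(n-1)|H|$. We regard $T^\pm$ as open subsets of $\overline M$ containing $\gamma(\pm\infty)$. By \eqref{sub} and Lemma \ref{trap},
\begin{equation}\label{key}
\text{each }\xi\in T^\pm\cap\pin M\text{ has a neighborhood disjoint from all }E_k^\mp .
\end{equation}
Taking $\xi=\gamma(\pm\infty)$, we see that the $u_k$ are uniformly bounded. By Lemma \ref{grad} and elliptic regularity, a subsequence converges locally smoothly to a solution $u$ of $Q[u]=(n-1)H$ on $P$.

Let $p\in\pin P$ and $\varepsilon>0$. We apply \eqref{key} to the two points $(\phi(p)\pm\varepsilon,p)$. This gives a neighborhood $W$ of $p$ in $\overline P$ such that $|u_k-\phi(p)|\leq\varepsilon$ on $W\cap P_k$ for all $k$. Hence $u$ extends continuously to $\overline P$ with boundary values $\phi$, and its graph spans $\Gamma$.

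(c) Since $\lambda_0<\mu(M)\leq h$, the functions $u_k$ exist, and it suffices to prove \eqref{key}. We treat $\xi\in T^+$, the other case being symmetric. Let $\Omega\subset T^+$ be a neighborhood of $\xi$ given by the SC condition, and let $d$ be the distance to the convex set $M\setminus\Omega$.

Along the geodesic that leaves $M\setminus\Omega$ orthogonally at a point $y$, the operators $A=\nabla^2d$ and $B=\nabla^2d_y$ solve the same Riccati equation. We have $0\leq A\leq B$, because $d$ is convex and $d\leq d_y$, with equality on the geodesic. The difference $X=B-A$ satisfies $X'=-X^2-AX-XA$. Its largest eigenvalue $\sigma$ therefore satisfies $\sigma'\leq-\sigma^2$ almost everywhere, so that $\sigma\leq1/d$. Hence
\[
\Delta d\geq\mu(M)-\frac{n-1}{d}\qquad\text{in }\Omega\cap M .
\]
If $E_k^-$ meets $\Omega$, the supremum of $d$ on $E_k^-$ is attained at an interior point of the graph of $u_k$. There $\Delta d\leq Q[u_k]\leq\lambda_0$. So $E_k^-$ stays within distance $(n-1)/(\mu(M)-\lambda_0)$ of $M\setminus\Omega$. The set of such points does not accumulate at $\xi$, and \eqref{key} follows.
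\end{proof}

\begin{proof}[Proof of Corollary \ref{hom}]
The curvature of $M$ is pinched, so \eqref{G} holds, and $h=\tr D$ by \cite{PS}. In the symmetric case $D$ has the eigenvalues $1$ and $2$ with multiplicities $n-d$ and $d-1$, so $\tr D=n+d-2$. By Theorem \ref{main}, it remains to exclude a graph $\{s=u\}$ spanning $\Gamma$ with $Q[u]=\pm h$. Suppose that there is one.

In the coordinates $(x,t)\mapsto x\exp(-tA)$ on $N\times\R$, the metric is $dt^2+g_t$. A left invariant field $v$ of $N$ has length $|e^{tD}v|$, and the volume element is $e^{ht}dx\,dt$. The $t$-lines are geodesics issuing from one point $\xi_0\in\pin M$, and their other endpoints identify $\pin M\setminus\{\xi_0\}$ with $N$. If all isometries fix $\xi_0$, then $\xi_0$ is an endpoint of $\gamma$. Otherwise the isometry group is transitive on $\pin M$. Moving the coordinates by an isometry and reversing $\gamma$ if necessary, we may thus assume that $\xi_0=\gamma(+\infty)$. Then $\varphi_a(x,t)=(\varphi_a(x),t-a)$.

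The action on $N^*=N\setminus\{\gamma(-\infty)\}$ is smooth, free, proper and cocompact. So there is a smooth proper function $\ell:N^*\to\R$ with $\ell\circ\varphi_a=\ell+a$. Choose the sign of $f=\pm(s-u)$ so that $\nabla f/|\nabla f|$ has divergence $h$. As $t\to\infty$, $f(\cdot,t)$ converges locally uniformly on $N^*$ to a function $f_\infty$. Its level sets are the translates of $\Gamma$, hence compact. Put
\[
X=\frac{\nabla f}{|\nabla f|}-\partial_t,\qquad q=\tfrac12|X|^2=-\langle X,\partial_t\rangle=\frac{\langle X,\nabla f\rangle}{|\nabla f|}.
\]
The field $X$ is invariant and divergence free. Let $\varepsilon=\|e^{-TD}\|$, which tends to $0$ as $T\to\infty$. For bounded $t-T$, the gradient in $M$ of a fixed smooth function on $N^*$ is $O(\varepsilon)$, locally uniformly in $x$.

The function $t+\ell$ is invariant. For $j>0$, the set $\{t+\ell\leq c\}\cup\gamma$ projects to a compact smooth domain in $M/\varphi_{2j\mathbb Z}$, and the flux of $X$ through its boundary is zero. By the coarea formula, $\langle X,\nabla(t+\ell)\rangle$ has integral zero on $\Omega=\{|\ell|<j,\ |t+\ell-T|<j+1\}$. That is, $\int_\Omega q=\int_\Omega\langle X,\nabla\ell\rangle$, and the Cauchy--Schwarz inequality gives
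\[
\int_\Omega q\leq2\int_\Omega|\nabla\ell|^2\leq C_j\,\varepsilon^2e^{hT}.
\]
Let $\psi=\psi_0(x)\psi_1(t-T)$, where $\psi_0\in C_c^\infty(N^*)$ and $\psi_1\in C_c^\infty(-1,1)$ are nonnegative and $\psi_1\not\equiv0$. For a fixed large $j$, the support of $\psi$ lies in $\Omega$. Since $\dv(fX)=|\nabla f|q$,
\[
\int\psi|\nabla f|q=-\int f\langle\nabla\psi,X\rangle\leq C\int_\Omega(\varepsilon|X|+q)\leq C\varepsilon^2e^{hT}.
\]
Since $|\nabla f|=|\nabla f|q+\partial_t(f-f_\infty)$, we also have
\[
\int\psi|\nabla f|=\int\psi|\nabla f|q-\int(f-f_\infty)(\partial_t\psi+h\psi)=o(e^{hT}).
\]
Choose a unit vector $v_T\in\mathfrak n$ with $|e^{TD}v_T|=1/\varepsilon$. On the support of $\psi$,
\[
|v_Tf|=|\nabla f|\,|\langle X,v_T\rangle|\leq C\varepsilon^{-1}|\nabla f|\sqrt q .
\]
The last three formulas and the Cauchy--Schwarz inequality give $\int\psi|v_Tf|=o(e^{hT})$.

Let $T\to\infty$ along a sequence for which $v_T\to v$. Since $N$ is unimodular, integration by parts yields $\int_Nf_\infty\,v\psi_0\,dx=0$ for every $\psi_0$. So $f_\infty$ is constant on the integral curves of $v$ in $N^*$. As $\dim N\geq2$, some complete integral curve $x\exp(\R v)$ avoids $\gamma(-\infty)$. This curve is unbounded in $N$, which contradicts the compactness of the level sets of $f_\infty$.
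\end{proof}

\begin{proof}[Proof of Theorem \ref{gmt}]
Put $\lambda=(n-1)H$. Choose $G\in C^0(\overline M)\cap C^\infty(M)$ with $\pm G>0$ on $D^\pm$. After subtracting a generic multiple of $e^{-d_o^2}$, we may assume that $0$ is a regular value in $M$. Let $T^\pm=\{\pm G>0\}$. Let $E_k$ minimize
\[
\Per(E;B_{k+1}(o))-\lambda\Vol(E\cap B_k(o))
\]
among the sets that agree with $T^-$ outside $B_k(o)$. If $\psi\geq0$ is Lipschitz and vanishes outside $T^+$, comparison with $E_k\setminus\{\psi>t\}$ gives
\[
\Per(E_k;\{\psi>t\})\leq|\lambda|\Vol(E_k\cap\{\psi>t\})+\mathcal H^{n-1}(E_k\cap\{\psi=t\})
\]
for almost every $t>0$. Integrating in $t$, we see that $E_k$ is $|\lambda|$-admissible in $T^+\cap M$. In the same way, $M\setminus E_k$ is $|\lambda|$-admissible in $T^-\cap M$. By Lemma \ref{trap}, up to null sets, all the $E_k$ miss a fixed neighborhood of $D^+$ and fill a fixed neighborhood of $D^-$.

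By the standard compactness and regularity theory (see \cite{Ma,Mo}), a subsequence converges in $L^1_{\rm loc}$ to a minimizer $E$, and $S=\spt|D\chi_E|$ has the stated regularity. Clearly $\pin S\subset\Gamma$. A truncated cone about a point of $\Gamma$ is connected and meets both $E$ and $M\setminus E$ in positive measure, so it meets $S$. Hence $\pin S=\Gamma$.

Suppose now that $M$ covers a compact manifold and $|\lambda|>h$. Take a bounded domain with $\Per<|\lambda|\Vol$. If $E$ is as in the statement, both $E$ and its complement contain arbitrarily large balls, hence isometric copies of this domain. Adding a copy if $\lambda>0$, or removing one if $\lambda<0$, decreases the functional.
\end{proof}

We turn to the examples. They are warped products
\[
M=\mathbb H^m\times\R,\qquad g=g_{\mathbb H}+\varrho^2ds^2,\qquad m=n-1,
\]
where $\varrho$ is a smooth function on $\mathbb H^m$ with minimum value $1$ at the origin. If $\nabla^2\varrho\geq\varrho\,g_{\mathbb H}$, then $M$ is a Hadamard manifold with $K_M\leq-1$, by the curvature formula of \cite{BO}. The translations in $s$ form a helicoidal group, with $P=\mathbb H^m$.

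Let $(r,\xi)$ be polar coordinates on $\mathbb H^m$, and put $z=\xi\tanh r$ and $y=1/\cosh r$. Then $|z|^2+y^2=1$ and $g_{\mathbb H}=(|dz|^2+dy^2)/y^2$. If $U$ is an affine function of $z$, then $U/y$ is linear in the hyperboloid model, so $\nabla^2(U/y)=(U/y)g_{\mathbb H}$. Using supporting affine functions, we deduce that
\begin{equation}\label{conv}
\nabla^2(U/y)\geq(U/y)\,g_{\mathbb H}\quad\text{whenever $U$ is smooth and convex in }z .
\end{equation}

\begin{remark}\label{end}
The borderline value can be attained. Take $\varrho=(1-\log y)/y$, to which \eqref{conv} applies. The function $a(r)=\varrho\sinh^{m-1}r$ satisfies $a'/a\geq m+\tanh r/(1+r)$ and $a'/a\to m$. Hence \eqref{G} holds, and long tubes of large radius about the axis show that $h=m$. The function $b=ma^{-1}\int_0^ra$ satisfies
\[
1-b=a^{-1}\int_0^r(a'-ma)\geq\frac1{C(1+r)} .
\]
Therefore $u(r)=\int_r^\infty b\,\varrho^{-1}(1-b^2)^{-1/2}$ is finite, and defines a smooth function on $\mathbb H^m$ that vanishes at infinity. Its graph spans $\pin P$, and $Q[u]=(ab)'/a=h$.
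\end{remark}

In the next proof the warping function grows along a spiral that winds infinitely many times around $\pin P$. The idea of producing an infinite angular drift comes from the examples of A. Ancona \cite{An} and A. Borb\'ely \cite{B}. Here the drift must act on hypersurfaces with $|H|\geq H_0$ without destroying convexity at infinity.

\begin{proof}[Proof of Theorem \ref{ex}]
Fix $\Lambda\geq\max\{3,\sqrt2h_0\}$, and $L,\delta>0$ with
\begin{equation}\label{gap}
(m-1)\coth L+1+\delta<mH_0 .
\end{equation}
Let $\kappa\in(0,1/2)$ be a small number, depending only on $\Lambda$, $L$ and $\delta$, which is specified in Step 4. Put $\beta=2\Lambda/\kappa$ and $p=8\Lambda$. Let $\Theta(x)=x^pe^{-1/x}$ for $x>0$ and $\Theta(x)=0$ for $x\leq0$. This function is smooth, nondecreasing and convex, and $x\Theta'\geq p\Theta$.

\smallskip
\emph{Step 1. The metric.} There is a smooth function $q\geq8/\kappa$ on $[0,\infty)$ such that $\int_0^\infty e^{-R}q\,dR=\infty$ and, as $R\to\infty$,
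\[
q\to\infty,\qquad q=o(e^R),\qquad q'=O(e^R),\qquad\int_0^Rq=o(\omega(R)).
\]
Indeed, the numbers $d_j=\min\{\omega(j)-\omega(j-1),e^j\}$ satisfy $\sum e^{-j}d_j=\infty$. Choose positive $\varepsilon_j\to0$ with $\sum\varepsilon_je^{-j}d_j=\infty$, and a bump function $\chi\geq0$ supported in $(0,1)$. We obtain $q$ by adding to $\sum\varepsilon_jd_j\chi(R-j)$ a function that increases sufficiently slowly from $8/\kappa$ to $\infty$.

For $\tau\geq0$ define $R(\tau)$, $\eta(\tau)$ and $G(\tau)$ by
\[
\tau=\int_0^{R(\tau)}e^{-x}q(x)\,dx,\qquad\eta=e^{-R},\qquad G=\int_0^\tau\frac1\eta=\int_0^{R(\tau)}q .
\]
Then $\eta'=-1/q(R)\in[-\kappa/8,0)$ and, as $\tau\to\infty$,
\begin{equation}\label{eta}
\eta'\to0,\qquad\eta'/\eta\to-\infty,\qquad G/R\to\infty,\qquad\tau+|\eta''|=O(e^{2R}).
\end{equation}
Let $\mathbf e(\tau)=(\cos\tau,\sin\tau,0,\dots,0)$, and set
\[
a_\tau=1-\frac{|z-\mathbf e(\tau)|^2+y^2}{\eta(\tau)^2}=1-\frac{2-2\langle z,\mathbf e(\tau)\rangle}{\eta(\tau)^2},\qquad c_\tau=\frac{\kappa\eta(\tau)}{y}-1 .
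\]
We define
\[
f_\tau=\Theta(a_\tau)+\Theta(c_\tau),\qquad U=\int_0^\infty e^{\beta G(\tau)}f_\tau\,d\tau,\qquad\varrho=\cosh\Lambda r+\frac Uy .
\]
Since $f_\tau=0$ where $y\geq\eta(\tau)$, the function $U$ is smooth. It is convex in $z$ and vanishes near the origin. Since $\nabla^2\cosh\Lambda r\geq(\cosh\Lambda r)g_{\mathbb H}$, \eqref{conv} shows that $K_M\leq-1$. Moreover $f_\tau\leq1+y^{-p}$ and, because $\beta G'\geq1$,
\begin{equation}\label{mass}
\int_{\{\eta>y\}}e^{\beta G}d\tau\leq\exp\Big(\beta\int_0^rq\Big).
\end{equation}
Hence $\log\varrho\leq\beta\int_0^rq+C(1+r)$. As $B_R(o)\subset\{r\leq R,\ |s|\leq R\}$, we get $\log V(R)=o(\omega(R))$.

\smallskip
\emph{Step 2. The Cheeger constant.} We omit the index $\tau$ and put $t=y/\eta$. Let $\nabla^\perp$ be the part of the gradient orthogonal to $\partial_r$. Where $a>0$ we have $t<1$, $\langle\xi,\mathbf e\rangle\geq1/2$ and $\sin\angle(\xi,\mathbf e)\leq\eta$, so that
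\[
t^2\leq\partial_ra\leq2t^2,\qquad|\nabla^\perp a|\leq2t .
\]
Where $c>0$ we have $(1+c)/2\leq\partial_rc\leq1+c$. In particular $\partial_rf\geq4\Lambda\Theta(c)$. It follows that
\begin{equation}\label{block}
t\,\Theta'(a)\leq\frac2\kappa\,\partial_rf,\qquad\frac12\partial_rf+\beta t\,\Theta(a)\geq\Lambda f .
\end{equation}
Indeed, if $t\geq\kappa/2$ we use $\partial_rf\geq t^2\Theta'(a)$ and $\beta t\geq\Lambda$. If $t<\kappa/2$, then $c>1>a$, so that $\partial_rf\geq\Theta'(c)\geq\Theta'(a)$ and $f\leq2\Theta(c)$.

The rotation field $J=z_1\partial_{z_2}-z_2\partial_{z_1}$ satisfies $Jc=0$ and $Ja=-\partial_\tau a+2(1-a)\eta'/\eta$. We integrate by parts in $\tau$ and discard the nonnegative boundary term, to get
\[
yJU\geq\int_0^\infty e^{\beta G}\big(\beta t\,\Theta(a)-2|\eta'|\,t\,\Theta'(a)\big)d\tau .
\]
By \eqref{block} and $|\eta'|\leq\kappa/8$, the field $Z=\partial_r+yJ$ satisfies $ZU\geq\Lambda U$. Since also $\coth r+\Lambda\tanh\Lambda r\geq\Lambda$, we have, off the axis,
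\[
\dv_MZ=(m-1)\coth r+Z\varrho/\varrho\geq\Lambda .
\]
As $|Z|\leq\sqrt2$ and the axis has codimension at least $2$, it follows that $h\geq\Lambda/\sqrt2\geq h_0$.

\smallskip
\emph{Step 3. The SC condition.} Let $W=\log\varrho$. We claim that
\begin{equation}\label{W}
|\nabla W|\leq C\partial_rW,\qquad|\nabla W|\leq Ce^{-r}\varrho .
\end{equation}
The first bound holds because $|\nabla^\perp f|\leq(4/\kappa)\partial_rf$ by \eqref{block}. For the second, let $0<\varepsilon\leq1$. Considering separately $x\geq\varepsilon$ and $0<x<\varepsilon$, we find
\[
(1+x)\Theta'(x)\leq C\varepsilon^{-2}\Theta(x)+Ce^{-1/\varepsilon}.
\]
Thus $\partial_rf\leq C\varepsilon^{-2}f+Ce^{-1/\varepsilon}$. Take $1/\varepsilon=1+\beta\int_0^rq\leq Ce^r$. By \eqref{mass}, $\partial_rU\leq Ce^{2r}U+C$, so $\partial_rW\leq Ce^{2r}$. Since $\varrho\geq\cosh3r$, the claim follows.

Let $v$ be a unit vector of $M$, with components $v_1$ tangent to $\mathbb H^m$ and $v_2$ parallel to $\partial_s$. For a function $k$ on $\mathbb H^m$,
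\[
\nabla^2k(v,v)=\nabla^2_{\mathbb H}k(v_1,v_1)+\langle\nabla k,\nabla W\rangle|v_2|^2 .
\]
In particular $\nabla^2r(v,v)\geq\partial_rW|v_2|^2$. We also have $|\nabla s|=1/\varrho$ and $\nabla^2s(v,v)=-2\,dW(v)\,ds(v)$, and $|\nabla\xi_i|+|\nabla^2_{\mathbb H}\xi_i|\leq Ce^{-r}$ for $r\geq1$. Let $b(\xi,s)\geq0$ be smooth with compact support. By \eqref{W}, for $r\geq1$,
\[
|\nabla b|\leq Ce^{-r},\qquad|\nabla^2b(v,v)|\leq Ce^{-r}\big(1+\nabla^2r(v,v)\big).
\]
Let $\Omega=\{\varepsilon b>e^{-r/2}\}\subset\overline M$, with $\varepsilon$ small. Its boundary in $M$ is smooth, and $r$ is large there. A unit vector $v$ tangent to it has $|dr(v)|\leq Ce^{-r/2}$, so $\nabla^2r(v,v)\geq1/2$ by \eqref{hess}. Hence
\[
\nabla^2(\varepsilon b-e^{-r/2})(v,v)=\varepsilon\nabla^2b(v,v)+\tfrac12e^{-r/2}\big(\nabla^2r(v,v)-\tfrac12dr(v)^2\big)>0 .
\]
The closed connected set $M\setminus\Omega$ is thus locally convex, hence convex. These sets $\Omega$ give arbitrarily small neighborhoods of the points of $\pin M\setminus\{\gamma(\pm\infty)\}$. At $\gamma(\pm\infty)$ we use the half-spaces bounded by the totally geodesic level sets of $s$. This proves (i).

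\smallskip
\emph{Step 4. The metric along the spiral.} Let $t_0=2\kappa e^L$. For large $\tau$, let $o_\tau\in\mathbb H^m$ be the point with $\xi=\mathbf e(\tau)$ and $y=t_0\eta(\tau)$, and let $\mathcal B_\tau$ be the closed ball of radius $L$ about it. Near $\mathcal B_\tau$ we use the coordinates
\[
x=(x_1,x')=\frac{(\langle z,\mathbf e'(\tau)\rangle,z_3,\dots,z_m)}{\eta(\tau)},\qquad t=\frac y{\eta(\tau)} .
\]
As $\tau\to\infty$, $g_{\mathbb H}$ converges smoothly to $(|dx|^2+dt^2)/t^2$, and $\mathcal B_\tau$ converges to the ball $\mathcal B$ of radius $L$ about $(0,t_0)$. On $\mathcal B$ we have $t\geq2\kappa$ and $|x|^2+t^2\leq4\kappa^2e^{4L}$. We claim that, in $C^1$ near $\mathcal B$,
\begin{equation}\label{lim}
e^{-\beta G(\tau)}\varrho\longrightarrow t^{-1}e^{\beta x_1}I(1-|x'|^2-t^2),
\end{equation}
where $I(b)=\int_\R e^{\beta\sigma}\Theta(b-\sigma^2)\,d\sigma$.

The term $\cosh\Lambda r$ is negligible because $G/R\to\infty$. Call $\tau'$ the variable of integration in $U$, and substitute $\sigma=G(\tau')-G(\tau)$. Then
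\[
e^{-\beta G(\tau)}\frac Uy=\frac1t\int_{-G(\tau)}^\infty e^{\beta\sigma}f_{\tau'}\,\frac{\eta(\tau')}{\eta(\tau)}\,d\sigma,\qquad\frac d{d\sigma}\log\eta(\tau')=\eta'(\tau').
\]
For fixed $\sigma$ we have $\eta(\tau')/\eta(\tau)\to1$ and $(\tau'-\tau)/\eta(\tau)\to\sigma$. So $f_{\tau'}$ converges in $C^1$ to $\Theta(1-(x_1-\sigma)^2-|x'|^2-t^2)$ on a compact neighborhood of $\mathcal B$ contained in $\{t>\kappa\}$.

For $\sigma<0$, the integrand and its gradient are at most $Ce^{\beta\sigma+(p+1)\kappa|\sigma|/8}$, which is integrable. For $\sigma>0$ we have $c_{\tau'}<0$, while $a_{\tau'}>0$ forces
\[
\eta(\tau')>\kappa\eta(\tau),\qquad|\mathbf e(\tau')-\mathbf e(\tau)|\leq C\eta(\tau).
\]
Since $\eta'/\eta\to-\infty$, the first inequality gives $\tau'<\tau+1$ for large $\tau$. The second then gives $\tau'-\tau\leq C\eta(\tau)$, and so $\sigma\leq C$. Dominated convergence proves \eqref{lim}.

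An integration by parts shows that
\[
\beta I(b)-I'(b)=\int_\R e^{\beta\sigma}(2\sigma-1)\Theta'(b-\sigma^2)\,d\sigma .
\]
For $1/2\leq b\leq1$, the negative part of this integral is at most $Ce^{\beta/2}$, and the interval $[0.6,0.7]$ contributes at least $e^{0.6\beta}/C$, with $C$ depending only on $p$. We now fix $\kappa$ so small that $I'\leq\beta I$ on $[1/2,1]$, $4\kappa^2e^{4L}<1/2$ and $16\Lambda e^{4L}\kappa\leq\delta$. On $\mathcal B$, the hyperbolic gradient of $\log I(1-|x'|^2-t^2)$ then has length at most $2\beta(|x'|^2+t^2)\leq\delta$. Since $|\nabla\log t|=1$ in the limit metric, we conclude that on $\mathcal B_\tau$, as $\tau\to\infty$,
\begin{equation}\label{chan}
|\nabla(W-\beta x_1)|\leq1+\delta+o(1),\qquad|\nabla W|\leq C,\qquad\varrho\geq e^{\beta G(\tau)}/C .
\end{equation}

\smallskip
\emph{Step 5. Nonexistence.} Let $\Gamma$ be the graph of $\phi(\xi)=\xi_1$, and suppose that an $H$-hypersurface with $|H|\geq H_0$ spans it. By Theorem \ref{main}(a), and after the reflection $s\mapsto-s$ if necessary, there is $u\in C^\infty(P)\cap C^0(\overline P)$ with $Q[u]\geq mH_0$ and with boundary values $\xi_1$ or $-\xi_1$. The continuous function
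\[
\zeta(\tau)=\min_{\mathcal B_\tau}u+\frac1\tau=\pm\cos\tau+o(1)
\]
has local minima at arbitrarily large points $\tau_0$. Take one, and let $X_0$ be the point of the graph over a minimum point of $u$ in $\mathcal B_{\tau_0}$. Near $X_0$ put
\[
\tau(s)=\frac1{\zeta(\tau_0)-s},\qquad\Psi=d_{\mathbb H}(\cdot,o_{\tau(s)}),\qquad d=d_{\mathbb H}(\cdot,o_{\tau_0}).
\]
Note that $\tau(s)=\tau_0$ at $X_0$. Where $\Psi\leq L$ we have $u+1/\tau(s)\geq\zeta(\tau_0)$, that is, $s\leq u$. So the region $\{\Psi\leq L\}$ touches the graph from below at $X_0$. At this point, therefore,
\[
\Psi=L,\qquad\partial_s\Psi>0,\qquad mH_0\leq\dv_M\frac{\nabla\Psi}{|\nabla\Psi|} .
\]

Let $\tau_0\to\infty$. By \eqref{eta}, $\partial_s\Psi$, $\partial_s^2\Psi$ and $\nabla_{\mathbb H}\partial_s\Psi$ are bounded at $X_0$ by a fixed power of $e^{R(\tau_0)}$. By \eqref{chan}, $|\nabla s|+|\nabla^2s|\leq Ce^{-\beta G(\tau_0)}$ there. Since $G/R\to\infty$, the gradient and the Hessian of $\Psi$ in $M$ differ from those of $d$ by $o(1)$. The Hessian of $d$ is bounded at $X_0$, and so
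\[
mH_0\leq\Delta_Md+o(1)=(m-1)\coth L+\langle\nabla d,\nabla W\rangle+o(1).
\]
In the coordinates of Step 4, the velocity of $\tau\mapsto o_\tau$ at $\tau_0$, multiplied by $\eta(\tau_0)$, tends to $\partial_{x_1}$, because $\eta'\to0$. Translations in $x_1$ are isometries of the limit metric, and $\tau(s)$ is increasing. Hence $\partial_s\Psi>0$ implies $\langle\nabla d,\nabla x_1\rangle\leq o(1)$. By \eqref{chan}, $\langle\nabla d,\nabla W\rangle\leq1+\delta+o(1)$. This contradicts \eqref{gap} and proves (ii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AR} H. Alencar and H. Rosenberg, Some remarks on the existence of hypersurfaces of constant mean curvature with a given boundary, or asymptotic boundary, in hyperbolic space, \emph{Bull. Sci. Math.} 121 (1997), 61--69.

\bibitem{An} A. Ancona, Convexity at infinity and Brownian motion on manifolds with unbounded negative curvature, \emph{Rev. Mat. Iberoamericana} 10 (1994), 189--220.

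\bibitem{A} M. T. Anderson, Complete minimal varieties in hyperbolic space, \emph{Invent. Math.} 69 (1982), 477--494.

\bibitem{BL} V. Bangert and U. Lang, Trapping quasiminimizing submanifolds in spaces of negative curvature, \emph{Comment. Math. Helv.} 71 (1996), 122--143.

\bibitem{BO} R. L. Bishop and B. O'Neill, Manifolds of negative curvature, \emph{Trans. Amer. Math. Soc.} 145 (1969), 1--49.

\bibitem{B} A. Borb\'ely, The nonsolvability of the Dirichlet problem on negatively curved manifolds, \emph{Differential Geom. Appl.} 8 (1998), 217--237.

\bibitem{CHHL} J.-B. Casteras, E. Heinonen, I. Holopainen and J. H. de Lira, Asymptotic Dirichlet problems in warped products, arXiv:1801.04210.

\bibitem{CHR1} J.-B. Casteras, I. Holopainen and J. B. Ripoll, Convexity at infinity in Cartan-Hadamard manifolds and applications to the asymptotic Dirichlet and Plateau problems, \emph{Math. Z.} 290 (2018), 221--250.

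\bibitem{CHR2} J.-B. Casteras, I. Holopainen and J. B. Ripoll, Asymptotic Plateau problem for prescribed mean curvature hypersurfaces, arXiv:1903.11111.

\bibitem{CR} J.-B. Casteras and J. B. Ripoll, On the asymptotic Plateau's problem for CMC hypersurfaces on rank 1 symmetric spaces of noncompact type, arXiv:1403.1160.

\bibitem{Cr} C. B. Croke, A sharp four dimensional isoperimetric inequality, \emph{Comment. Math. Helv.} 59 (1984), 187--192.

\bibitem{DLR} M. Dajczer, J. H. de Lira and J. Ripoll, An interior gradient estimate for the mean curvature equation of Killing graphs and applications, \emph{J. Anal. Math.} 129 (2016), 91--103.

\bibitem{DLM} A. Del Prete, H. Lee and J. M. Manzano, A duality for prescribed mean curvature graphs in Riemannian and Lorentzian Killing submersions, arXiv:2306.00562.

\bibitem{EO} P. Eberlein and B. O'Neill, Visibility manifolds, \emph{Pacific J. Math.} 46 (1973), 45--109.

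\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, 2001.

\bibitem{Gi} E. Giusti, On the equation of surfaces of prescribed mean curvature, \emph{Invent. Math.} 46 (1978), 111--137.

\bibitem{GS} B. Guan and J. Spruck, Hypersurfaces of constant mean curvature in hyperbolic space with prescribed asymptotic boundary at infinity, \emph{Amer. J. Math.} 122 (2000), 1039--1060.

\bibitem{He} E. Heintze, On homogeneous manifolds of negative curvature, \emph{Math. Ann.} 211 (1974), 23--34.

\bibitem{ILPS} D. Impera, J. H. de Lira, S. Pigola and A. G. Setti, Height estimates for Killing graphs, arXiv:1612.01257.

\bibitem{K} N. Korevaar, An easy proof of the interior gradient bound for solutions to the prescribed mean curvature equation, \emph{Proc. Sympos. Pure Math.} 45, Part 2 (1986), 81--89.

\bibitem{La} U. Lang, The asymptotic Plateau problem in Gromov hyperbolic manifolds, \emph{Calc. Var. Partial Differential Equations} 16 (2003), 31--46.

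\bibitem{Ma} F. Maggi, \emph{Sets of finite perimeter and geometric variational problems}, Cambridge University Press, 2012.

\bibitem{Mo} F. Morgan, Regularity of isoperimetric hypersurfaces in Riemannian manifolds, \emph{Trans. Amer. Math. Soc.} 355 (2003), 5041--5052.

\bibitem{PS} N. Peyerimhoff and E. Samiou, The Cheeger constant of simply connected, solvable Lie groups, arXiv:math/0206055.

\bibitem{RT} J. Ripoll and M. Telichevesky, Regularity at infinity of Hadamard manifolds with respect to some elliptic operators and applications to asymptotic Dirichlet problems, \emph{Trans. Amer. Math. Soc.} 367 (2015), 1523--1541.

\bibitem{Sa} I. M. C. Salavessa, Graphs with parallel mean curvature, \emph{Proc. Amer. Math. Soc.} 107 (1989), 449--458.

\bibitem{T} Y. Tonegawa, Existence and regularity of constant mean curvature hypersurfaces in hyperbolic space, \emph{Math. Z.} 221 (1996), 591--615.

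\end{thebibliography}

\end{document}
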